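# Regularity of operators on L-spaces without Dedekind completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich and Wickstead proved that a Dedekind complete Banach lattice $F$ has a Levi norm precisely when every continuous operator from an L-space into $F$ is regular. We remove the completeness hypothesis in two ways.

**Theorem 3.5.** *For an arbitrary Banach lattice $F$, all continuous operators from L-spaces into $F$ are order bounded if and only if every norm bounded upward directed subset of $F_+$ has an upper bound.*

**Theorem 3.3.** *For an arbitrary Banach lattice $F$, all continuous operators from separable L-spaces into $F$ are regular if and only if every norm bounded dyadic submartingale in $F_+$ is majorized by a norm bounded martingale. For separable $F$ the same condition characterizes regularity on all L-spaces.*

It is natural to expect that "order bounded" can be replaced by "regular" in the first theorem. We disprove this, even for lattices with the strong Nakano property. One counterexample is separable. For each infinite cardinal $\kappa$ there is another which is Dedekind $\kappa$-complete.

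## 1. Introduction

For real Banach lattices $E$ and $F$, let $\mathcal L(E,F)$, $\mathcal L^b(E,F)$ and $\mathcal L^r(E,F)$ denote the continuous, the order bounded and the regular operators. Our subject is the equality
$$\mathcal L(E,F)=\mathcal L^r(E,F) \tag{$\star$}$$
for L-spaces $E$. The norm of $F$ is *Levi* if every norm bounded upward directed subset of $F_+$ has a supremum. The starting point is the following result [AW, Theorem 3.5].

**Theorem 1.1.** *A Dedekind complete Banach lattice $F$ satisfies $(\star)$ for every L-space $E$ if and only if it has a Levi norm.*

Sufficiency goes back to Kantorovich and Vulikh [KV] and to Synnatzschke [S]. Necessity is the main result of Abramovich and Wickstead [AW]. A Levi norm forces Dedekind completeness but $(\star)$ does not [AW, Remark 3.2], so a theorem about arbitrary $F$ needs a different condition. The obvious candidate asks for upper bounds in place of suprema.

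**Definition 1.2.** *A Banach lattice $F$ is **monotonically bounded** if every norm bounded upward directed set $D\subseteq F_+$ has an upper bound. It is **sequentially monotonically bounded** if this holds for increasing sequences. It has the **strong Nakano property** if every such $D$ has an upper bound of norm $\sup_{d\in D}\|d\|$.*

Dales and Polyakov [DP, §6.4] used monotone boundedness to obtain order boundedness of operators, and the property has recently been studied in [B] and [IO]. The strong Nakano property was introduced in [ART] and investigated in [ABT]. Every $C(K)$ has it, and so does every dual Banach lattice.

For Dedekind complete $F$, monotone boundedness is the Levi property and $\mathcal L^b(E,F)=\mathcal L^r(E,F)$. Hence Theorem 3.5 below contains Theorem 1.1. It also shows that monotone boundedness is necessary for $(\star)$ on all L-spaces, with no hypothesis on $F$. The cleanest extension of Theorem 1.1 would therefore be:

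> *An arbitrary Banach lattice satisfies $(\star)$ for all L-spaces if and only if it is monotonically bounded.*

We prove this for separable atomic lattices (Theorem 3.6) and show that it is false in general. It fails for a separable lattice (Theorem 4.2). It also fails for a Dedekind $\kappa$-complete lattice, however large $\kappa$ is (Theorem 4.3). When either the domain or the range is separable, Theorem 3.3 gives the exact condition for regularity. We do not obtain an exact condition for regularity when both are allowed to be non-separable.

Theorems 3.2 and 3.5 adapt the methods of [AW]. The principal new results are Theorem 3.3 and the two counterexamples.

Unexplained terminology follows [AB] and [V]. An operator $T$ is regular exactly when $S\ge\pm T$ for some operator $S$, and then $|Tx|\le S|x|$ for all $x$. We put $\|T\|_r=\inf\{\|S\|:S\ge\pm T\}$, with $\inf\emptyset=\infty$.

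## 2. Some preliminaries on upper bounds

Give the Dedekind completion $\hat F$ its usual norm $\|x\|=\inf\{\|y\|:y\in F,\ y\ge|x|\}$. Then $F$ is monotonically bounded if and only if $\hat F$ has a Levi norm. Indeed, $F$ majorizes $\hat F$. In the other direction, a directed set in $\hat F_+$ has the same upper bounds as the directed set of elements of $F_+$ lying under its members.

We first need a lateral description of monotone boundedness. It is the counterpart of [AW, Theorem 2.3], which rests on work of Abramovich [A], and part of the proof follows theirs. Bilokopytov [B] also characterizes monotone boundedness, and we claim no novelty for this proposition.

**Proposition 2.1.** *For a Banach lattice $F$ the following are equivalent.*

(a) *$F$ is monotonically bounded.*

(b) *Every disjoint family in $F_+$ whose finite sums form a norm bounded set has an upper bound.*

**Proof.** Only (b)⇒(a) needs proof. Regard $F$ as an order dense sublattice of $C_\infty(Q)$, with $Q$ Stonean [V, Chapter V]. Let $D\subseteq F_+$ be upward directed and norm bounded, and let $w:Q\to[0,\infty]$ be its pointwise supremum.

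*Claim. If $0\le z\in C_\infty(Q)$ and $z\le w$ on a dense set, then $z$ is majorized by an element of $F$.*

Call a pair $(a,b)\in D\times F_+$ good if $b\ne0$ and $z\le 2a$ on $\{b>0\}$. Every non-empty open set $O$ contains $\{b>0\}$ for some good pair. If $z=0$ on $O$, this follows from order density. Otherwise $O$ contains a point where $0<z<\infty$ and $z\le w$. Then the open set $O\cap\{z<2a\}$ is non-empty for some $a\in D$, and order density applies again.

Choose a maximal family of good pairs $(a_j,b_j)$ with the $b_j$ pairwise disjoint. By maximality $\bigcup_j\{b_j>0\}$ is dense. For $n\in\mathbb Z$ put
$$c_{j,n}=a_j\wedge(2^{1-n}b_j-a_j)^+\wedge(2a_j-2^{-n-1}b_j)^+\in F.$$
At points where $a_j$ and $b_j$ are finite, $c_{j,n}$ vanishes unless $2^{n-1}a_j<b_j<2^{n+2}a_j$. It equals $a_j$ when $2^na_j\le b_j\le2^{n+1}a_j$. Also $c_{j,n}\le 2^{1-n}b_j$.

So the $c_{j,n}$ with $n$ in a fixed residue class modulo 3 form a disjoint family. Its finite sums are finite suprema, and hence lie under members of $D$. Applying (b) to the three families gives $u\in F_+$ majorizing every $c_{j,n}$. Then $z\le2a_j\le2u$ wherever $b_j>0$ and $a_j,b_j$ are finite. Such points are dense, which proves the claim.

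Since $Q$ is Stonean, there is a continuous $\bar w:Q\to[0,\infty]$ with $\bar w\ge w$ and $\bar w=w$ off a meagre set. If $\bar w\in C_\infty(Q)$, the claim gives an upper bound for $D$.

Otherwise $\bar w=\infty$ on a non-empty clopen set $Q_0$, and the claim applies to every positive $z\in C_\infty(Q)$ supported by $Q_0$. If $Q_0$ is infinite, choose disjoint $x_n\in F_+$ supported by $Q_0$ with $\|x_n\|=n$. Their supremum in $C_\infty(Q)$ is then majorized in $F$, which is absurd. If $Q_0$ is finite, it contains an isolated point $q$. Then $\chi_{\{q\}}\in F$ and $\sup_{d\in D}d(q)=\infty$, contrary to the norm boundedness of $D$. ∎

The next fact is known; see [IO, §2].

**Proposition 2.2.** *If $F$ is sequentially monotonically bounded, there is $\lambda$ such that each increasing sequence in the positive part of the unit ball has an upper bound of norm at most $\lambda$.*

**Proof.** Otherwise, for each $n$ there is an increasing positive sequence $(x^n_k)_k$, with norms at most $2^{-n}$, which has no upper bound of norm at most $n$. The increasing norm bounded sequence $(\sum_nx^n_k)_k$ then has no upper bound. ∎

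Let $W$ be the set of finite words in $0$ and $1$, including the empty word, and let $|s|$ be the length of $s$. A family $(y_s)_{s\in W}$ in $F$ is a *submartingale* if $y_s\le\frac12(y_{s0}+y_{s1})$ for all $s$. It is a *martingale* if equality always holds.

**Definition 2.3.** *A Banach lattice $F$ is **martingale bounded** if for every norm bounded submartingale $(y_s)$ in $F_+$ there is a norm bounded martingale $(z_s)$ in $F$ with $y_s\le z_s$ for all $s$.*

An increasing sequence is a submartingale that depends only on $|s|$, and the root of a majorizing martingale is an upper bound for it. So martingale boundedness implies sequential monotone boundedness.

There is a converse under the *countable interpolation property*, which says that whenever $A\le B$ are non-empty countable sets, some $x$ satisfies $A\le x\le B$. For earlier uses of this property in spaces of regular operators see [W] and [D].

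**Proposition 2.4.** *A sequentially monotonically bounded Banach lattice with the countable interpolation property is martingale bounded.*

**Proof.** Let $(y_s)$ be a positive submartingale in the unit ball. Put
$$q_s^n=2^{-n}\sum_{|t|=n}y_{st},\qquad L_s=\{q^n_s:n\ge0\}.$$
The sequence $q^n_s$ increases with $n$, and $q_s^{n+1}=\frac12(q^n_{s0}+q^n_{s1})$. By Proposition 2.2 there are $u_s\ge L_s$ with $\|u_s\|\le\lambda$.

Let $(M_s)$ be the smallest system of sets with $u_s\in M_s$ and $\frac12(M_{s0}+M_{s1})\subseteq M_s$. Each $M_s$ is countable, and $L_s\le M_s$.

Choose $z_\emptyset$ between $L_\emptyset$ and $M_\emptyset$. If $L_s\le z_s\le M_s$, then
$$L_{s0}\cup(2z_s-M_{s1})\ \le\ M_{s0}\cup(2z_s-L_{s1}).$$
Choose $z_{s0}$ between these two sets and put $z_{s1}=2z_s-z_{s0}$. Then $L_{si}\le z_{si}\le M_{si}$ for $i=0,1$. This recursion produces a martingale with $y_s\le z_s\le u_s$. ∎

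## 3. Order boundedness and regularity of operators on L-spaces

Let $\Omega=\{0,1\}^{\mathbb N}$ carry the usual product measure $\mu$. Let $[s]$ be the cylinder determined by $s\in W$, and put $e_s=2^{|s|}\chi_{[s]}$. Both $L_1(\Omega)$ and $L_1(\Omega\times\Omega)$ are lattice isometric to $L_1[0,1]$.

We use the classical correspondence $T\leftrightarrow(Te_s)$ between continuous operators on $L_1(\Omega)$ and norm bounded martingales [DU]. Under it $\|T\|=\sup_s\|Te_s\|$, and $T\ge0$ exactly when all $Te_s\ge0$. The same applies to $L_1(\Omega\times\Omega)$ and the functions $e_s\otimes e_t$ with $|s|=|t|$. For regular martingales in Banach lattices see also [TX].

We begin with separable domains. The following construction replaces the lateral arguments, and it uses only finite lattice operations.

**Lemma 3.1.** *For every norm bounded submartingale $(y_s)$ in $F_+$ there is a continuous $T:L_1(\Omega\times\Omega)\to F$ such that*
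$$y_s\le 2\cdot2^{-|s|}\sum_{|t|=|s|}|T(e_s\otimes e_t)|\qquad(|s|\ge1). \tag{1}$$

**Proof.** We define $x_{s,t}$ for $|s|=|t|$ so that $|x_{s,t}|\le y_s$, starting from $x_{\emptyset,\emptyset}=0$. Given $x_{s,t}$, the Riesz decomposition property provides $v_0,v_1$ with $x_{s,t}=\frac12(v_0+v_1)$ and $|v_i|\le y_{si}$. Put
$$x_{si,tj}=v_i+(-1)^j(y_{si}-|v_i|)\qquad(i,j\in\{0,1\}).$$
Then $|x_{si,tj}|\le y_{si}$, and the average of these four elements is $x_{s,t}$. Hence $T(e_s\otimes e_t)=x_{s,t}$ defines a continuous operator. Moreover,
$$\tfrac12\big(|x_{si,t0}|+|x_{si,t1}|\big)=|v_i|\vee(y_{si}-|v_i|)\ge\tfrac12y_{si}.$$
Averaging over $t$ gives (1). ∎

For an L-space $E$, an operator $T\in\mathcal L(E,F)$ and $x\in E_+$, we use the classical set
$$A_x=\Big\{\sum_{k=1}^n|Tx_k|:\ n\in\mathbb N,\ x_k\ge0,\ \sum_{k=1}^nx_k=x\Big\}.$$
It is upward directed, and its elements have norm at most $\|T\|\|x\|$. Any upper bound of $A_x$ majorizes $|Ty|$ for all $y\in[0,x]$.

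**Theorem 3.2.** *For any Banach lattice $F$ the following are equivalent.*

(a) *$F$ is sequentially monotonically bounded.*

(b) *$\mathcal L(E,F)=\mathcal L^b(E,F)$ for every separable L-space $E$.*

(c) *$\mathcal L(E,F)=\mathcal L^b(E,F)$ for $E=L_1[0,1]$.*

**Proof.** (a)⇒(b). We argue as in [AW, Theorem 3.1]. The set $A_x$ lies in the separable sublattice generated by $T(E)$, so it contains a dense sequence. The successive finite suprema of that sequence are norm bounded, and an upper bound for them is an upper bound for $A_x$.

(b)⇒(c) is trivial.

(c)⇒(a). Let $(y_n)_{n\ge0}$ be positive, increasing and norm bounded. Apply Lemma 3.1 to the submartingale $(y_{|s|})$. By (c) there is $u$ with $|Tf|\le u$ whenever $|f|\le\mathbf 1$. Averaging (1) over $|s|=n$ gives
$$y_n\le2\sum_{|s|=|t|=n}|T\chi_{[s]\times[t]}|=2\bigvee_{\varepsilon_{s,t}=\pm1}T\Big(\sum\varepsilon_{s,t}\chi_{[s]\times[t]}\Big)\le2u.\qquad∎$$

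**Theorem 3.3.** *For any Banach lattice $F$ the following are equivalent.*

(a) *$F$ is martingale bounded.*

(b) *$(\star)$ holds for every separable L-space $E$.*

(c) *$(\star)$ holds for $E=L_1[0,1]$.*

*If some sequence in $F^*$ separates the points of $F$, in particular if $F$ is separable, these are also equivalent to:*

(d) *$(\star)$ holds for every L-space $E$.*

**Proof.** (a)⇒(c). If $T\in\mathcal L(L_1(\Omega),F)$, then $(|Te_s|)$ is a norm bounded submartingale. A norm bounded martingale majorizing it corresponds to an operator $S\ge\pm T$.

(c)⇒(a). Given $(y_s)$, take $T$ from Lemma 3.1 and choose $S\ge\pm T$. Then $z_s=2S(e_s\otimes\mathbf 1)$ is a norm bounded martingale. By (1), $z_s\ge y_s$ for $|s|\ge1$. Averaging gives the same inequality for the empty word.

(c)⇒(b). A separable L-space is lattice isometric to $\ell_1(I)$ or to $\ell_1(I)\oplus_1L_1[0,1]$ for a countable set $I$. On $\ell_1(I)$ we may take $S\delta_i=|T\delta_i|$.

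The implications (d)⇒(b)⇒(c) are trivial.

(b)⇒(d). There is a constant $C$ such that $\|T\|_r\le C\|T\|$ for all operators from separable L-spaces into $F$. Otherwise there would be contractions $T_n:E_n\to F$ with $\|T_n\|_r\ge n$. The operator $(x_n)\mapsto\sum T_nx_n$ on the $\ell_1$-sum of the $E_n$ would then not be regular.

Let $(\phi_n)$ separate the points of $F$, and let $T:L_1(\nu)\to F$ be continuous, with $\nu$ finite. Let $P$ be the conditional expectation onto the countably generated $\sigma$-algebra determined by the functions $T^*\phi_n$. Then $\phi_n(TPf)=\phi_n(Tf)$ for all $n$ and $f$, so $T=TP$. The range of $P$ is a separable L-space, and hence $\|T\|_r\le C\|T\|$.

By Kakutani's theorem every L-space is an $\ell_1$-sum of such spaces $L_1(\nu)$. The uniformly bounded majorants on the summands combine into a single majorant. ∎

Together with Proposition 2.4, this extends [AW, Theorem 3.1], in which $F$ is Dedekind $\sigma$-complete.

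**Corollary 3.4.** *A Banach lattice with the countable interpolation property satisfies $(\star)$ for all separable L-spaces if and only if it is sequentially monotonically bounded.*

We now allow arbitrary L-spaces.

**Theorem 3.5.** *For any Banach lattice $F$ the following are equivalent.*

(a) *$F$ is monotonically bounded.*

(b) *The Dedekind completion of $F$ has a Levi norm.*

(c) *$\mathcal L(E,F)=\mathcal L^b(E,F)$ for every L-space $E$.*

*In particular, if $(\star)$ holds for every L-space, then $F$ is monotonically bounded.*

**Proof.** The equivalence of (a) and (b) was noted in Section 2. Under (a) each $A_x$ has an upper bound, which gives (c).

Assume (c). Let $(c_i)_{i\in I}$ be a disjoint family in $F_+$ whose finite sums have norm at most 1. As in [AW], we use the coordinate functions $r_i$ on $\{-1,1\}^I$, with the product of fair measures $\nu$.

For $f\in L_1(\nu)$ the family $(\int fr_i\,d\nu)_i$ belongs to $c_0(I)$, by Bessel's inequality and the density of $L_2(\nu)$. For finite sums we have $\|\sum t_ic_i\|\le\max|t_i|$. Hence
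$$Tf=\sum_{i\in I}\Big(\int fr_i\,d\nu\Big)c_i$$
converges in norm and defines a contraction. Since $Tr_i=c_i$ and $|r_i|=\mathbf 1$, the order boundedness of $T$ gives an upper bound for $(c_i)$. Proposition 2.1 now yields (a). ∎

In the following class the necessary condition is also sufficient for regularity.

**Theorem 3.6.** *A separable atomic Banach lattice satisfies $(\star)$ for every L-space if and only if it is monotonically bounded.*

**Proof.** Let $F$ be monotonically bounded. By Theorems 3.3 and 3.5 it suffices to show that each contraction $T:L_1(\Omega)\to F$ is regular.

Let $(a_j)$ be a maximal disjoint family of atoms, which is necessarily countable. Let $\phi_j$ be the coordinate functionals, so that $x\ge0$ exactly when all $\phi_j(x)\ge0$. Put $g_j=T^*\phi_j$. The function $\sum_{j\le N}g_j(\cdot)a_j$ represents the composition of $T$ with a band projection. Therefore
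$$u_N(t)=\sum_{j\le N}|g_j(t)|a_j$$
is, for almost every $t$, an increasing sequence in the unit ball.

Take $\lambda$ from Proposition 2.2, and a sequence $(b_l)$ dense in $\{x\in F_+:\|x\|\le\lambda\}$. For almost every $t$ there is a first $l$ with $\|(u_N(t)-b_l)^+\|\le\frac12$ for all $N$. Setting $h_0(t)=b_l$ defines a measurable function.

Repeat this step with $2(u_N-h_0)^+$ in place of $u_N$ to obtain $h_1$, and continue. The function $h=\sum_{i\ge0}2^{-i}h_i$ is bounded and Bochner measurable, and $h\ge u_N$ almost everywhere for every $N$.

Put $Sf=\int fh\,d\mu$. For $f\ge0$ we get $\phi_j(Sf)\ge\int f|g_j|\,d\mu\ge|\phi_j(Tf)|$ for every $j$. Thus $S\ge\pm T$. ∎

## 4. Monotone boundedness does not imply regularity

Both counterexamples are assembled from pieces in the following way.

**Lemma 4.1.** *For $m\in\mathbb N$, let $X_m$ have the strong Nakano property, and let $T_m:E_m\to X_m$ be a contraction on an L-space with $\|T_m\|_r\ge m/4$. Let $E$ and $F$ be the $\ell_1$-sums of the $E_m$ and of the $X_m$. Then $F$ has the strong Nakano property, and $\bigoplus T_m:E\to F$ is a contraction which is not regular.*

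**Proof.** The first assertion is in [ABT]. For completeness, let $D\subseteq F_+$ be upward directed and norm bounded, and put $a_m=\sup_{d\in D}\|d_m\|$. Directedness gives $\sum a_m=\sup_{d\in D}\|d\|$, so we may choose upper bounds of norm $a_m$ coordinatewise.

An operator $S\ge\pm\bigoplus T_m$ would compress to a majorant of each $\pm T_m$. This would give $\|S\|\ge m/4$ for all $m$. ∎

**Theorem 4.2.** *There are a separable Banach lattice $F$ with the strong Nakano property and a continuous operator $L_1[0,1]\to F$ which is not regular. The lattice $F$ can be taken to be an $\ell_1$-sum of lattice renormings of $C(K)$-spaces.*

**Proof.** We construct $X_m$ and $T_m:L_1(\Omega)\to X_m$ for a fixed $m$. Lemma 4.1 then completes the proof, since a countable $\ell_1$-sum of copies of $L_1(\Omega)$ is lattice isometric to $L_1[0,1]$.

*Step 1: a compact space and an operator.* Let $\Delta=\prod_{j\ge1}\{0,1\}^j$. Thus a point $\omega\in\Delta$ is a sequence of words $\omega_j$ with $|\omega_j|=j$. For $s\in W$ and $\omega\in\Delta$ put
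$$A(s,\omega)=[s]\setminus\bigcup_{j\ge|s|+2}[\omega_j].$$
Then $\mu(A(s,\omega))\ge\frac12\mu([s])$, and $\omega\mapsto\chi_{A(s,\omega)}$ is continuous into $L_1(\Omega)$.

Let $K_s=\{s\}\times\Delta\times(\mathbb N\cup\{\infty\})$, where the last factor is a convergent sequence with its limit. Let $K$ be the one-point compactification of the topological sum of the $K_s$, and denote the added point by $*$. The space $K$ is compact and metrizable.

Let $r_n$ be the $n$th Rademacher function on $\Omega$. For $k\in K$ define
$$g_k=\begin{cases}r_n\chi_{A(s,\omega)}&\text{if }k=(s,\omega,n)\text{ with }n\text{ finite and even},\\0&\text{otherwise.}\end{cases}$$
The map $k\mapsto g_k$ is weak\* continuous into $L_\infty(\Omega)$. On $K_s$ this follows from the continuity of $\chi_{A(s,\omega)}$ and the fact that $r_n\to0$ weak\*. At $*$ it follows because $|g_k|\le\chi_{[s]}$ for $k\in K_s$. Hence $(Rf)(k)=\int fg_k\,d\mu$ defines a contraction $R:L_1(\Omega)\to C(K)$.

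*Step 2: the norm.* For $t\in W$, let $U_t$ consist of the points $(s,\omega,n)$ which satisfy both of the following:

- $|s|<|t|$ and $n\le|t|$;
- either $n$ is odd, or $t$ extends $\omega_j$ for some $j\ge|s|+2$.

Each $U_t$ is clopen and omits $*$. If $k\in U_t$, then $g_k$ vanishes on $[t]$.

Write $k\lhd k'$ if $k'=*$, or if $k'\in K_t$ and $k\in U_t$ for some $t$. This relation is closed, because its complement is $\bigcup_t(K\setminus U_t)\times K_t$. If $k\lhd k'$, then $g_k$ and $g_{k'}$ are disjoint. Let
$$H=\{(k_1,\dots,k_m)\in K^m:\ k_i\lhd k_j\text{ whenever }i<j\},$$
which is a compact set. Let $X_m$ be $C(K)^m$ with the equivalent lattice norm
$$\|(u_1,\dots,u_m)\|=\max\Big\{\max_i\|u_i\|_\infty,\ \max_{(k_i)\in H}\sum_{i=1}^m|u_i(k_i)|\Big\}.$$
Put $T_mf=(Rf,\dots,Rf)$. For $(k_i)\in H$ the functions $g_{k_i}$ are pairwise disjoint, so $\|T_m\|\le1$.

*Step 3: $\|T_m\|_r\ge m/4$.* Let $S=(S_1,\dots,S_m)\ge\pm T_m$, and fix $\omega\in\Delta$. For every $i$, every $s$ and every even $n$,
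$$(S_ie_s)(s,\omega,n)\ge\big(R(r_ne_s)\big)(s,\omega,n)=2^{|s|}\mu(A(s,\omega))\ge\tfrac12 .$$
The function $S_ie_s$ is continuous at $(s,\omega,\infty)$. So there is an odd $n$ with $(S_ie_s)(s,\omega,n)\ge\frac14$.

Start with $s_1=\emptyset$. Given $s_i$, choose $k_i=(s_i,\omega,n_i)$ with $n_i$ odd and $(S_ie_{s_i})(k_i)\ge\frac14$. Put
$$\psi_i(f)=\sum_{j\le i}(S_jf)(k_j).$$
The function $e_{s_i}$ is the average of the $e_t$ over the extensions $t$ of $s_i$ of length $|s_i|+n_i$. Choose one of these extensions, $s_{i+1}$, with $\psi_i(e_{s_{i+1}})\ge\psi_i(e_{s_i})$.

By induction $\psi_i(e_{s_i})\ge i/4$. For $i<j$ we have $k_i\in U_{s_j}$, since $n_i$ is odd and $|s_j|\ge|s_i|+n_i$. Hence $(k_1,\dots,k_m)\in H$, and
$$\|S\|\ge\|Se_{s_m}\|\ge\psi_m(e_{s_m})\ge m/4.$$

*Step 4: if $(k_i)\in H$, and $V_i$ are open sets with $k_i\in\overline{V_i}$, then $H$ meets $V_1\times\dots\times V_m$.* Since $*\lhd k'$ only for $k'=*$, there is $p\in\{0,\dots,m\}$ such that $k_i\in K_{s_i}$ for $i\le p$ and $k_i=*$ for $i>p$.

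For $i>p$ the set $V_i$ meets infinitely many $K_s$. By König's lemma there is $\tau_i\in\Omega$ such that every initial segment $\tau_i|l$ has an extension $s$ with $V_i\cap K_s\ne\emptyset$. We use the following observation.

> (†) Every non-empty open $V\subseteq K_s$ contains a point $k$ for which there is $l\in\mathbb N$ such that $k\in U_t$ whenever $t$ extends one of $\tau_{p+1}|l,\dots,\tau_m|l$.

Indeed, $V$ contains all points $(s,\omega,n)$ with a certain finite $n$ and certain prescribed $\omega_1,\dots,\omega_J$. We may assume that $J\ge\max(n,|s|+2)$. Take such a point with $\omega_{J+j}=\tau_j|(J+j)$ for $p<j\le m$, and put $l=J+m$.

We now choose points $k_i'\in V_i$ successively, each with a number $l_i$ as in (†).

For $i\le p$, apply (†) to
$$V_i\cap K_{s_i}\cap\bigcap_{i<j\le p}U_{s_j}.$$
This set is non-empty, being the intersection of $V_i$ with an open neighbourhood of $k_i$.

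For $i>p$, choose a word $s_i$ which extends $\tau_i|l_j$ for all $j<i$ and satisfies $V_i\cap K_{s_i}\ne\emptyset$. Apply (†) to this intersection.

Then $k_i'\in K_{s_i}$ for every $i$, and $k_i'\in U_{s_j}$ whenever $i<j$. Thus $(k_i')\in H$.

*Step 5: $X_m$ has the strong Nakano property.* Let $D$ be an upward directed set of positive elements in the unit ball. It suffices to find an upper bound in the unit ball.

Let $u_i:K\to[0,1]$ be the pointwise supremum of the $i$th coordinates of the members of $D$. It is lower semicontinuous, and directedness gives $\sum u_i(k_i)\le1$ on $H$. Let $v_i$ be the upper semicontinuous envelope of $u_i$.

If $(k_i)\in H$ and $\varepsilon>0$, then $k_i$ lies in the closure of the open set $\{u_i>v_i(k_i)-\varepsilon\}$. Step 4 therefore gives $\sum v_i(k_i)\le1+m\varepsilon$. Hence
$$\sum_{i=1}^mv_i(k_i)\le1\qquad\text{for all }(k_i)\in H. \tag{2}$$

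We now enlarge the $v_i$ to continuous functions, one at a time. Fix $i$ and put
$$q(k)=\sup\Big\{\sum_{j\ne i}v_j(k_j):\ (k_1,\dots,k_m)\in H,\ k_i=k\Big\},$$
with $\sup\emptyset=0$. The compactness of $H$ makes $q$ upper semicontinuous, and $v_i\le1-q\le1$ by (2).

Hahn's insertion theorem says that on a metrizable space a continuous function can be inserted between an upper semicontinuous function and a lower semicontinuous function above it. So there is a continuous $y_i$ with $v_i\le y_i\le1-q$. Replacing $v_i$ by $y_i$ preserves (2).

After $m$ replacements we have an upper bound $(y_1,\dots,y_m)$ for $D$ of norm at most 1. ∎

The operator just constructed is order bounded, by Theorem 3.5. By Theorem 3.3, the lattice $F$ is monotonically bounded but not martingale bounded. Its Dedekind completion satisfies $(\star)$ for every L-space, by Theorem 1.1. Consequently no property of the Dedekind completion can characterize $(\star)$.

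In view of Corollary 3.4, one might hope that a weaker form of completeness would suffice in Theorem 1.1, with monotone boundedness in place of the Levi property. Call $F$ *Dedekind $\kappa$-complete* if every non-empty order bounded subset of cardinality at most $\kappa$ has a supremum. The next construction glues two copies of $\ell_\infty(\Gamma)$ along a filter. It is a variation on the gluing of two Stonean spaces in [AG], described in [AW, Remark 3.2].

**Theorem 4.3.** *For every infinite cardinal $\kappa$ there are an atomic Dedekind $\kappa$-complete Banach lattice $F$ with the strong Nakano property, an L-space $E$, and a continuous operator $E\to F$ which is not regular.*

**Proof.** *Step 1: a filter.* Fix a set $\Lambda$ of cardinality greater than $2^\kappa$, and let $\Gamma=\{(\alpha,\beta)\in\Lambda^2:\alpha\ne\beta\}$. Call a subset of $\Gamma$ *large* if it contains
$$\{(\alpha,\beta)\in\Gamma:c(\alpha)=c(\beta)\}$$
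for some map $c$ on $\Lambda$ taking at most $2^\kappa$ values.

Large sets are non-empty. An intersection of $\kappa$ large sets is large, because $(2^\kappa)^\kappa=2^\kappa$. For countable $J\subseteq\Lambda$ the set $\{(\alpha,\beta)\in\Gamma:\alpha\notin J\}$ is large: give each element of $J$ its own colour, and give one further colour to all other elements. It follows that
$$G=\{(u_0,u_1)\in\ell_\infty(\Gamma)^2:\ u_0=u_1\text{ on a large set}\}$$
is a closed sublattice which contains the finitely supported pairs. It also contains the pointwise supremum of each of its bounded subsets of cardinality at most $\kappa$.

Let $(\Theta,\nu)$ be the product probability space with independent fair signs $r_\alpha,\rho_\alpha$ ($\alpha\in\Lambda$) as coordinates. For $b=(\alpha,\varepsilon)\in\Lambda\times\{-1,1\}$ put $B_b=\{r_\alpha=\varepsilon\}$. For $\gamma=(\alpha,\beta)\in\Gamma$ put
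$$N_0(\gamma)=\{(\alpha,1),(\alpha,-1)\},\qquad N_1(\gamma)=\{(\alpha,1),(\beta,-1)\},$$
$$C_\gamma=\{r_\alpha=-1,\ r_\beta=1\}.$$
Then $\nu(C_\gamma)=\frac14$, and $C_\gamma$ is disjoint from $B_b$ for each $b\in N_1(\gamma)$.

*Step 2: the recursion.* We construct atomic Dedekind $\kappa$-complete Banach lattices $X_m$ with the strong Nakano property, probability spaces $(Z_m,\mu_m)$, and contractions $T_m:L_1(\mu_m)\to X_m$. They will satisfy:

> $(P_m)$ If $S\ge\pm T_m$ and $\psi\in L_1(\mu_m)^*$, there is $f\ge0$ with $\|f\|=1$ and $\psi(f)+\|Sf\|\ge\psi(\mathbf 1)+m/4$.

Taking $\psi=0$ gives $\|T_m\|_r\ge m/4$. Atomicity and Dedekind $\kappa$-completeness pass to $\ell_1$-sums, so Lemma 4.1 will finish the proof.

Start with $X_0=\mathbb R$, a one-point space $Z_0$, and $T_0=0$. Let $X_{m+1}$ consist of the triples $(u_0,u_1,x)$, where $(u_0,u_1)\in G$ and $x=(x_b)$ is a bounded family in $X_m$ indexed by $\Lambda\times\{-1,1\}$. Order it coordinatewise and put
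$$\|(u_0,u_1,x)\|=\sup_{\gamma\in\Gamma,\ i\in\{0,1\}}\Big(|u_i(\gamma)|+\max_{b\in N_i(\gamma)}\|x_b\|\Big).$$
This lattice norm is equivalent to the supremum of the coordinate norms. The lattice $X_{m+1}$ is atomic and Dedekind $\kappa$-complete.

Let $Z_{m+1}=\Theta\times Z_m$ and $\mu_{m+1}=\nu\times\mu_m$. Define $T_{m+1}f=(0,u_1,x)$ by
$$u_1(\gamma)=\int_{C_\gamma\times Z_m}\rho_\alpha f\,d\mu_{m+1}\quad(\gamma=(\alpha,\beta)),\qquad x_b=T_m\Big(\int_{B_b}f(\theta,\cdot)\,d\nu(\theta)\Big).$$
An integrable $f$ depends on only countably many of the $\rho_\alpha$. Hence $u_1=0$ on a large set, and $(0,u_1)\in G$. Also
$$|u_1(\gamma)|\le\int_{C_\gamma\times Z_m}|f|,\qquad\|x_b\|\le\int_{B_b\times Z_m}|f|.$$
The disjointness noted in Step 1 now gives $\|T_{m+1}\|\le1$.

*Step 3: the strong Nakano property.* Let $D$ be an upward directed set of positive elements in the unit ball of $X_{m+1}$. Let $a_b$ be the supremum of $\|x_b\|$ over $D$, and put $p_i(\gamma)=\max_{b\in N_i(\gamma)}a_b$. By directedness, $u_i\le1-p_i$ for every $(u_0,u_1,x)\in D$.

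By the inductive hypothesis, the $b$-coordinates of $D$ have an upper bound $y_b\in X_m$ of norm $a_b$.

We have $p_0(\alpha,\beta)=p_1(\alpha,\beta)$ whenever $a_{(\alpha,-1)}=a_{(\beta,-1)}$. This happens on a large set, since there are at most $2^\kappa$ real numbers. Therefore $(1-p_0,\,1-p_1,\,(y_b))$ belongs to $X_{m+1}$. It majorizes $D$ and has norm 1.

*Step 4: $(P_m)$ implies $(P_{m+1})$.* Let $S=(S_0,S_1,(S_b))\ge\pm T_{m+1}$, and let $\psi\in L_1(\mu_{m+1})^*$. For every $\gamma=(\alpha,\beta)$, the inequality $S\mathbf 1\ge T_{m+1}\rho_\alpha$ gives $(S_1\mathbf 1)(\gamma)\ge\frac14$.

The functions $S_0\mathbf 1$ and $S_1\mathbf 1$ agree somewhere. So we may fix $\gamma$ with $(S_0\mathbf 1)(\gamma)\ge\frac14$. Put $\psi'(f)=\psi(f)+(S_0f)(\gamma)$.

For $b\in N_0(\gamma)$ define the positive isometry
$$J_b:L_1(\mu_m)\to L_1(\mu_{m+1}),\qquad J_bf=2\chi_{B_b}\otimes f.$$
The average of the two functions $J_b\mathbf 1$ is $\mathbf 1$. Hence for one of the two indices $b$,
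$$\psi'(J_b\mathbf 1)\ge\psi'(\mathbf 1)\ge\psi(\mathbf 1)+\tfrac14.$$

The $b$-coordinate of $T_{m+1}J_b$ is $T_m$, so $S_bJ_b\ge\pm T_m$. Apply $(P_m)$ to $S_bJ_b$ and $\psi'J_b$, and let $f$ be the resulting function. Since $b\in N_0(\gamma)$,
$$\begin{aligned}\psi(J_bf)+\|SJ_bf\|&\ge\psi(J_bf)+(S_0J_bf)(\gamma)+\|S_bJ_bf\|\\&=\psi'(J_bf)+\|S_bJ_bf\|\\&\ge\psi'(J_b\mathbf 1)+\frac m4\ \ge\ \psi(\mathbf 1)+\frac{m+1}4.\end{aligned}$$
This proves $(P_{m+1})$. ∎

**Remark 4.4.** The lattice of Theorem 4.3 does satisfy $(\star)$ for every L-space of density character at most $\kappa$. Indeed, each $A_x$ is then order bounded and has a dense subset of cardinality at most $\kappa$. So $A_x$ has a supremum, and the Riesz–Kantorovich formula defines $|T|$. Thus no single L-space can serve as a test space for $(\star)$, even among lattices with the strong Nakano property.

Theorems 4.2 and 4.3 also show that neither atomicity nor separability can be dropped from Theorem 3.6.

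For non-separable $F$, both monotone boundedness and martingale boundedness are necessary for $(\star)$ to hold on all L-spaces. By Theorem 4.3 and Proposition 2.4, the two together are not sufficient. We leave open the problem of an exact intrinsic condition in that case.
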